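\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Os}{\mathcal{O}}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title{\textbf{The damped compressible Euler equations without a state at infinity: global dynamics and Darcy's law}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The compressible Euler equations with friction are studied for data that approach no reference state at spatial infinity, in a medium whose friction coefficient is an arbitrary positive function with uniform bounds. For barotropic flows with a general pressure law, in any dimension, a global classical solution is obtained from every density that is bounded above and below, provided that its gradient and the velocity are small in uniformly local Sobolev norms. The oscillation of the density may be arbitrarily large. The density approaches the solution of the porous medium equation uniformly in space, at an algebraic rate. This yields a relaxation limit that is uniform in time, and the convergence to planar diffusion waves of any strength. For adiabatic flows in dimension $d\geq2$, every rest state of constant pressure is shown to be nonlinearly stable, with no smallness or decay of the entropy. The proofs use a damped mode and a hypocoercive Lyapunov functional to transfer the De Giorgi--Nash theory to the hyperbolic system at all lengths above a fixed threshold.
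\end{abstract}

\section{Introduction}

A gas that moves through a porous solid loses momentum to the matrix. Once friction dominates inertia, its velocity should be proportional to the pressure gradient, as Darcy's law asserts. In many situations neither the gas nor the medium is uniform outside a bounded region. Fronts, layered media and spatially homogeneous fluctuations are typical examples.

We study the damped Euler system
\begin{equation}\label{DE}\tag{DE}
\left\{
\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla p+a(x)\rho u=0,\\
&\partial_tS+u\cdot\nabla S=0,\qquad p=P(\rho e^{S}),\qquad x\in\R^d,\quad t>0.
\end{aligned}
\right.
\end{equation}
Here $\rho>0$ is the density, $u\in\R^d$ the velocity, $S$ the normalized entropy and $a>0$ the friction coefficient. The choice $P(w)=w^\gamma$ gives the adiabatic flow of an ideal gas. The choice $S\equiv0$ gives a barotropic flow with pressure law $P$. In the latter case, neglecting inertia leads to the porous medium equation
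\begin{equation}\label{PM}\tag{PM}
\partial_t\rho^*=\dv\big(a^{-1}\nabla P(\rho^*)\big).
\end{equation}

For $d=1$ and constant friction, the method of characteristics gives estimates in $L^\infty$. In this way Nishida \cite{Ni} obtained global barotropic solutions for perturbations that are small in $C^1$, with no condition at infinity. Hsiao and Liu \cite{HL} proved the convergence to the self-similar diffusion waves of \eqref{PM}, and Zhao \cite{Zh} treated strong waves. One-dimensional damping estimates in $L^\infty$ for general balance laws were recently given by B\"arlin \cite{Ba}.

For $d\geq2$, hyperbolic systems do not propagate $L^\infty$ bounds in general \cite{Br}, and the theory rests on global integral norms of the distance to a reference state. Small perturbations of a constant were treated by Wang and Yang \cite{WY1} and by Sideris, Thomases and Wang \cite{STW}, who also showed that large data can produce singularities. Small perturbations of weak planar diffusion waves were studied in \cite{WY2,LWY}. Coulombel and Goudon \cite{CG} justified the relaxation limit near a constant state, and Crin-Barat and Danchin \cite{CD} obtained a rate in critical Besov spaces.

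Several recent works weaken the smallness assumption. Chen, Huang, Tang, Zhang and Zou \cite{CHT} allow a large $L^2$ norm in three dimensions. Peng \cite{Pe} constructed large solutions of the isothermal system for small relaxation times, and related results for Euler--Poisson systems appear in \cite{CJ,PSX}. For variable coefficients we refer to \cite{RTY} on the linear diffusion phenomenon, and to the preprint \cite{SD} on space-dependent friction in three dimensions.

The adiabatic system has a further difficulty. The entropy is not dissipated, so the Shizuta--Kawashima condition fails and the rest states form an infinite-dimensional family. The one-dimensional problem was studied by Hsiao and Serre \cite{HS}. Global solutions near a constant state were constructed by Wu, Tan and Huang \cite{WTH} for $d=3$ and by Qu and Wang \cite{QW} for $d\geq2$. See also the recent three-dimensional study \cite{DY}.

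\medbreak
To our knowledge, two basic questions have remained open for $d\geq2$.
\begin{itemize}
\item Does Nishida's theorem have a multi-dimensional counterpart? That is, do bounded, slowly varying data with no prescribed behavior at infinity generate global smooth solutions that obey Darcy's law?
\item Is every rest state of the adiabatic system stable, whatever its entropy?
\end{itemize}
In the first problem there is no finite energy, and the solution need not approach any state around which one could linearize. In the second, the linearized system has large coefficients with no structure at infinity, while the velocity must be shown to be integrable in time.

We answer both questions positively. Our starting point is the method by which Crin-Barat, He and Shou \cite{CHS} treated a hyperbolic-parabolic chemotaxis system, and which builds on \cite{Ho,Ha,BZ,CD}. Below a frequency threshold, they use damped modes to reduce the system to a perturbed parabolic equation. Above it, they use a Lyapunov functional with cross terms. We carry out this separation in physical space. The parabolic equation may then have large and rough coefficients, and the De Giorgi--Nash theory replaces the estimates for the heat semigroup.

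Section \ref{s2} contains the statements and an outline of the method. Section \ref{s3} gives the a priori estimates and the proof of Theorem \ref{T1}. The adiabatic system is treated in Section \ref{s4}, and the relaxation limit and diffusion waves in Section \ref{s5}. Notation and classical tools are gathered in Section \ref{s6}.

\section{Main results and strategy of proof}\label{s2}

\subsection{Main results}

We fix an integer $s>\frac d2+1$ and an arbitrary number $M\geq1$, and assume
\begin{equation}\label{as}
P\in C^\infty(0,\infty),\qquad P'>0,\qquad a\geq M^{-1},\qquad \|a\|_{W^{s,\infty}}\leq M .
\end{equation}
The positive constants $c,C,\kappa,\delta_0,\eps_0$ depend only on $d,s,P$ and $M$. The uniformly local spaces $H^s_{\ul}$ and the spaces $\ell^qH^s$ are recalled in Subsection \ref{s61}. A \emph{solution} of \eqref{DE} on $[0,T]$ satisfies
\[
(\rho,u,S)\in L^\infty(0,T;H^s_{\ul})\cap C([0,T];H^s_{\rm loc}),\qquad \inf\rho>0,
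\]
and is therefore of class $C^1$. We set
\[
w:=\rho e^S,\qquad \X(t):=\|\nabla w(t)\|_{H^{s-1}_{\ul}}+\|u(t)\|_{H^s_{\ul}} .
\]
Thus $p=P(w)$, and $w=\rho$ for barotropic flows.

\begin{theorem}[Global well-posedness and Darcy's law for barotropic flows]\label{T1}
Let $d\geq1$ and $S\equiv0$, and assume \eqref{as}. There exist $\delta_0,\kappa,C>0$ such that, if $0<\delta\leq\delta_0$ and
\begin{equation}\label{data1}
M^{-1}\leq\rho_0\leq M,\qquad \|\nabla\rho_0\|_{H^{s-1}_{\ul}}+\|u_0\|_{H^s_{\ul}}\leq\delta,
\end{equation}
then \eqref{DE} has a unique global solution with data $(\rho_0,u_0)$. It satisfies
\begin{equation}\label{res1}
\X(t)+\|\rho(t)-\rho^*(t)\|_{L^\infty}\leq C(\delta^{-2}+t)^{-\kappa},\qquad t\geq0,
\end{equation}
where $\rho^*$ is the solution of \eqref{PM} with datum $\rho_0$ given by Lemma \ref{Lpm}.
\end{theorem}

\begin{remark}
No smallness is imposed on $\sup\rho_0-\inf\rho_0$, on the oscillation of $a$, or on $\nabla a$. The data may be fronts, smoothed multi-dimensional Riemann data, almost periodic functions or samples of a bounded random field. Periodic data are included, with $\delta_0$ independent of the period. Some restriction on the data is necessary, in view of \cite{STW}.
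\end{remark}

For any constant $\bar w>0$ and any function $S_0$, the triple $(\bar we^{-S_0},0,S_0)$ is a rest state of \eqref{DE}. The next result shows that all these states are stable.

\begin{theorem}[Stability and time-decay rates for adiabatic flows]\label{T2}
Let $d\geq2$ and $\bar w\in[M^{-1},M]$, and assume \eqref{as}. There exist $\delta_0,C>0$ and $\kappa\in(0,\frac18]$ such that, if
\begin{equation}\label{data2}
\|S_0\|_{H^s_{\ul}}\leq M,\qquad \|(\rho_0e^{S_0}-\bar w,u_0)\|_{\ell^{d/2}H^s}\leq\delta\leq\delta_0,
\end{equation}
then \eqref{DE} has a unique global solution with data $(\rho_0,u_0,S_0)$. It satisfies
\begin{equation}\label{res2}
\X(t)\leq C\delta(1+t)^{-1-\kappa},\qquad \|w(t)-\bar w\|_{L^\infty}\leq C\delta(1+t)^{-1+\kappa}.
\end{equation}
Moreover $\|S(t)\|_{H^s_{\ul}}\leq C$, and there is $S_\infty\in H^s_{\ul}$ with $\|S(t)-S_\infty\|_{H^{s-1}_{\ul}}\leq C\delta(1+t)^{-\kappa}$.
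\end{theorem}

\begin{remark}
Neither $S_0$ nor $\nabla S_0$ has to be small or to decay. Only the pressure perturbation and the velocity are localized. For $d\geq4$, their smallness in $H^s$ implies the second condition in \eqref{data2}. For $d=2,3$, smallness in $H^s$ with a weight $(1+|x|)^m$, $m>2-\frac d2$, suffices.
\end{remark}

We turn to the barotropic system in the diffusive scaling:
\begin{equation}\label{DEe}\tag{DE$_\eps$}
\left\{
\begin{aligned}
&\partial_t\rho^\eps+\dv(\rho^\eps u^\eps)=0,\\
&\eps^2\partial_t(\rho^\eps u^\eps)+\eps^2\dv(\rho^\eps u^\eps\otimes u^\eps)+\nabla P(\rho^\eps)+a^\eps(x)\rho^\eps u^\eps=0 .
\end{aligned}
\right.
\end{equation}

\begin{theorem}[Relaxation limit]\label{T3}
Let $d\geq1$, and suppose that $P$ and $x\mapsto a^\eps(\eps x)$ satisfy \eqref{as}. Let $\rho_0\geq M^{-1}$ and $\|(\rho_0,u_0)\|_{W^{s,\infty}}\leq M$. For $0<\eps\leq\eps_0$, System \eqref{DEe} has a unique global solution with data $(\rho_0,u_0)$, and
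\[
\|\rho^\eps(t)-\rho^*(t)\|_{L^\infty}\leq C\eps^{2\kappa}(1+t)^{-\kappa},\qquad t\geq0,
\]
where $\rho^*$ solves \eqref{PM} with coefficient $a^\eps$ and datum $\rho_0$.
\end{theorem}

\begin{remark}
This covers a fixed medium $a^\eps=a(x)$, as well as media that oscillate on any scale not smaller than $\eps$, such as $a^\eps=a(x/\eps)$.
\end{remark}

For constant friction, the large-time behavior can be read off from the large-scale averages of the initial density.

\begin{theorem}[Diffusion waves of arbitrary strength]\label{T4}
In Theorem \ref{T1}, let $a\equiv1$. Suppose that $\lambda_n\to\infty$, $x_n\in\R^d$, and $\rho_0(x_n+\lambda_n\cdot)\to\varrho_0$ weakly-$*$ in $L^\infty$. Then
\[
\rho(\lambda_n^2t,x_n+\lambda_nx)\to\varrho(t,x)\quad\text{locally uniformly in }(0,\infty)\times\R^d,
\]
where $\varrho$ solves \eqref{PM} with datum $\varrho_0$. In particular:
\begin{enumerate}
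\item[(1)] If $\rho_0(x)\to\rho_\pm$ as $x\cdot e_1\to\pm\infty$, uniformly in the other variables, then
\[
\lim_{t\to\infty}\ \sup_{x\in\R^d}\big|\rho(t,x)-W(x\cdot e_1/\sqrt t)\big|=0,
\]
where $W$ is the profile of the self-similar solution of \eqref{PM} joining $\rho_-$ to $\rho_+$.
\item[(2)] If $\rho_0$ is almost periodic in the sense of Bohr, then $\rho(t)$ converges uniformly to the mean value of $\rho_0$.
\end{enumerate}
\end{theorem}

\begin{remark}
The exponent $\kappa$ comes from the De Giorgi--Nash theorem, and we do not claim that it is optimal. For small localized perturbations and constant friction, the works quoted above give better rates.
\end{remark}

\subsection{Strategy of proofs}

With frozen coefficients and sound speed $c_0$, the acoustic eigenvalues solve $\lambda^2+a\lambda+c_0^2|\xi|^2=0$. For small $|\xi|$ they are close to $-c_0^2|\xi|^2/a$ and $-a$, which gives one diffusive mode and one damped mode. For large $|\xi|$ both have real part $-a/2$. We separate these regimes by averaging over a length $r$, which plays the role of $|\xi|^{-1}$.

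\medbreak\noindent\textbf{Global well-posedness.}
The analogue of the effective velocity of \cite{CHS,CD} is
\begin{equation}\label{v}
v:=au+\frac{\nabla p}{\rho}.
\end{equation}
It turns the equation $\partial_tw+\dv(wu)=0$ into
\begin{equation}\label{par}
\partial_tw-\dv(A\nabla w)=-\dv\Big(\frac{w}{a}\,v\Big),\qquad A:=\frac{e^SP'(w)}{a}.
\end{equation}
A weighted Lyapunov functional gives a Caccioppoli inequality: the oscillation of $w$ at scale $r$ controls $u$, $\nabla w$ and their derivatives. It also shows that $v$ is smaller than these quantities by a factor $(r^{-1}+\X)^{1/2}$. Hence, above a threshold $r_0$, the function $w$ is close to a solution of the homogeneous equation, and its oscillation decreases geometrically from one scale to the next. This type of iteration is borrowed from homogenization \cite{AL,AS}. It gives the decay of $\X$ as long as $\rho$ stays in a compact subset of $(0,\infty)$.

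The latter property follows by comparison with \eqref{PM}, which has a maximum principle. We estimate the error in the mean through the time-integrated flux, as in Oleinik's uniqueness proof (see \cite{Va}). The oscillation estimate makes this bound pointwise.

\medbreak\noindent\textbf{Time-decay rates.}
To allow large entropy gradients, the functional is built from material derivatives and from $\curl(e^{-S}u)$, in the spirit of M\'etivier and Schochet \cite{MS}. Gaussian bounds give a pressure decay of almost $t^{-1}$. The oscillation estimate gains a further power for $u$, which makes $u$ integrable in time and so controls $S$.

\medbreak\noindent\textbf{Relaxation limit.}
The constants in Theorem \ref{T1} involve no integral norm of the data over the whole space. Theorem \ref{T3} therefore follows by rescaling.

\section{Global well-posedness for the barotropic system}\label{s3}

Subsections \ref{s31} and \ref{s32} concern the full system, since they are used again in Section \ref{s4}. We consider a solution on $[0,T]$ such that
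\begin{equation}\label{H}
w\in I:=[(2M)^{-1},2M],\qquad \|S(t)\|_{H^s_{\ul}}\leq C_*e^{C_*}M,\qquad \X(t)\leq\eta .
\end{equation}
Here $C_*$ is the constant in \eqref{ent}, and $\eta\in(0,1]$ will be chosen small in terms of $d,s,P,M$. The constants below do not depend on $T$, or on $\eta$ once it is small enough. All times lie in $[0,T]$.

Let $D_t=\partial_t+u\cdot\nabla$, $\beta=e^{-S}$, $\sigma=1/P'(w)$ and $h=h(w)=\int_1^wP'(\zeta)\zeta^{-1}d\zeta$. Then \eqref{DE} reads
\begin{equation}\label{sym}
\sigma D_th+\dv u=0,\qquad \beta(D_tu+au)+\nabla h=0,\qquad D_tS=0,
\end{equation}
and $v=-D_tu$. For $r>0$ and $y\in\R^d$, define
\[
\phi_{r,y}(x):=r^{-d}e^{-|x-y|/r},\qquad \|f\|_{r,y}^2:=\int\phi_{r,y}|f|^2dx,\qquad
\av{f}_{r,t,y}^2:=\frac1{r^2}\int_{t-r^2}^t\|f(\tau)\|_{r,y}^2d\tau .
\]
We write $\av f_r$ when $(t,y)$ is fixed. Finally, for $k\in I$, let
\[
\D^2:=\sum_{|\gamma|\leq s}|\partial^\gamma u|^2+\sum_{1\leq|\gamma|\leq s}|\partial^\gamma w|^2,\qquad
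\N_r(t,y;k):=\|w(t)-k\|_{r,y}+\|\D(t)\|_{r,y}.
\]

\subsection{High-frequency analysis}\label{s31}

In this subsection $r\geq1$ and $y$ are fixed, $\phi=\phi_{r,y}$, and $|f|_m^2:=\sum_{|\gamma|\leq m}\|\partial^\gamma f\|_{r,y}^2$. We have $|\nabla\phi|\leq\phi/r$, and $\phi$ is comparable to a constant on each unit cube. Estimates on unit cubes can therefore be summed. In particular, for $1\leq m\leq s$ and $\zeta>0$,
\begin{equation}\label{interp}
|f|_{m-1}\leq\zeta|f|_m+C_\zeta|f|_0 .
\end{equation}
Moreover, multiplication by $a$, $\sigma$ or $\beta^{\pm1}$ is bounded for $|\cdot|_m$ if $m\leq s$, multiplication by $\nabla\beta$ is bounded if $m\leq s-1$, and $|\D|_0\sim|u|_s+|\nabla h|_{s-1}$.

Set $h^{(j)}=D_t^jh$ and $u^{(j)}=D_t^ju$.

\begin{lemma}\label{L1}
Assume \eqref{H}. For $0\leq j\leq s$,
\begin{equation}\label{symj}
\sigma D_th^{(j)}+\dv u^{(j)}=F_j,\qquad \beta(D_tu^{(j)}+au^{(j)})+\nabla h^{(j)}=G_j,
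\end{equation}
where $F_0=0$, $G_0=0$ and, for $1\leq j\leq s$,
\begin{equation}\label{FG}
|(h^{(j)},u^{(j)})|_{s-j}\leq C|\D|_0,\qquad |(F_j,G_j)|_{s-j}\leq C\X|\D|_0 .
\end{equation}
\end{lemma}

\begin{proof}
Since $D_t\beta=0$ and $[D_t,\partial_i]=-\partial_iu\cdot\nabla$, the equations \eqref{symj} hold with
\begin{align*}
F_{j+1}&=D_tF_j-(D_t\sigma)h^{(j+1)}+\sum_i\partial_iu\cdot\nabla u^{(j)}_i,\\
(G_{j+1})_i&=D_t(G_j)_i-\beta(u\cdot\nabla a)u^{(j)}_i+\partial_iu\cdot\nabla h^{(j)}.
\end{align*}
Call \emph{monomial} a product of a smooth function of $(h,S)$, of factors $\partial^\gamma a$ or $\partial^\gamma u$ with $|\gamma|\geq0$, and of factors $\partial^\gamma h$ or $\partial^\gamma S$ with $|\gamma|\geq1$. Its \emph{order} is the sum of the $|\gamma|$, and its \emph{height} is their maximum. Its \emph{degree} is the number of factors $\partial^\gamma u$ and $\partial^\gamma h$.

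By \eqref{sym}, each of $\partial_i$ and $D_t$ maps a monomial to a sum of monomials. The order and the height increase by at most one, and the degree does not decrease. By induction, for $j\geq1$, the pair $(h^{(j)},u^{(j)})$ is a sum of monomials of order at most $j$ and degree at least one. Likewise $(F_j,G_j)$ is a sum of monomials of order at most $j+1$, height at most $j$ and degree at least two.

Apply up to $s-j$ further space derivatives and use \eqref{prod}. On every unit cube $Q$ we obtain
\[
\|(h^{(j)},u^{(j)})\|_{H^{s-j}(Q)}\leq C\|\D\|_{L^2(Q)},\qquad \|(F_j,G_j)\|_{H^{s-j}(Q)}\leq C\|\D\|_{L^2(Q)}^2 .
\]
As $\|\D\|_{L^2(Q)}\leq C\X$, summation gives \eqref{FG}.
\end{proof}

Let $\omega=\curl(\beta u)$, where $(\curl z)_{il}=\partial_iz_l-\partial_lz_i$. Together with the material derivatives, it controls all space derivatives.

\begin{lemma}\label{L2}
If \eqref{H} holds with $\eta$ small, then
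\[
\mathcal Z:=|\omega|_{s-1}+\sum_{j=0}^s|u^{(j)}|_0+\sum_{j=1}^s|h^{(j)}|_0\sim|\D|_0 .
\]
\end{lemma}

\begin{proof}
Lemma \ref{L1} gives $\mathcal Z\leq C|\D|_0$. For a vector field $z$, two integrations by parts give
\[
\int\phi|\nabla z|^2\leq\int\phi\big(|\dv z|^2+|\curl z|^2+C|z||\nabla z|\big).
\]
Applying this to derivatives of $z$, we find, for $1\leq m\leq s$,
\[
|z|_m\leq C\big(|\dv z|_{m-1}+|\curl(\beta z)|_{m-1}+|z|_{m-1}\big).
\]
Put $X_j=|u^{(j)}|_{s-j}+|\nabla h^{(j)}|_{s-j-1}$ for $0\leq j<s$, and $X_s=0$. By \eqref{symj} and \eqref{FG}, for $j<s$,
\[
X_j\leq C\big(X_{j+1}+\mathcal Z+|u^{(j)}|_{s-j-1}+|\curl(\beta u^{(j)})|_{s-j-1}+\eta|\D|_0\big).
\]
For $j=0$ the curl term is part of $\mathcal Z$. For $j\geq1$ we have $\curl(\beta u^{(j)})=\curl(G_{j-1}-\beta au^{(j-1)})$, so this term is at most $C|u^{(j-1)}|_{s-j}+C\eta|\D|_0$. By \eqref{interp} and \eqref{FG},
\[
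|u^{(i)}|_{s-i-1}\leq C\zeta|\D|_0+C_\zeta\mathcal Z,\qquad 0\leq i<s .
\]
Hence $X_j\leq CX_{j+1}+C_\zeta\mathcal Z+C(\zeta+\eta)|\D|_0$. We iterate down to $X_0\sim|\D|_0$ and take $\zeta$ and $\eta$ small.
\end{proof}

We can now prove the Caccioppoli inequality and the improved bound for the damped mode.

\begin{lemma}\label{L3}
Assume \eqref{H} with $\eta$ small. Let $r\geq1$, $k\in I$ and $0<t_1-t_0\leq r^2$. Then
\begin{equation}\label{cac}
\sup_{t_0\leq t\leq t_1}\N_r(t,y;k)^2+\int_{t_0}^{t_1}\|\D\|_{r,y}^2dt\leq C\N_r(t_0,y;k)^2 .
\end{equation}
Furthermore, for $0<\ell\leq t_1-t_0$,
\begin{equation}\label{damp}
\int_{t_0+\ell}^{t_1}\|v\|_{r,y}^2dt\leq C\Big(\frac1\ell+\frac1r+\sup_{[t_0,t_1]}\X\Big)\N_r(t_0,y;k)^2 .
\end{equation}
\end{lemma}

\begin{proof}
We use the identity $\frac d{dt}\int\phi f=\int\phi D_tf+\int f\dv(\phi u)$, in which $|\dv(\phi u)|\leq C\X\phi$. The coefficients of the equations are Lipschitz, so the energy identities at top order are justified by Friedrichs' mollification lemma.

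\emph{Relative energy.} Let $\Pi=\int_k^w(h(\zeta)-h(k))d\zeta$, so that $\Pi\sim|w-k|^2$. From \eqref{DE},
\[
\partial_t\big(\tfrac12\rho|u|^2+\Pi\big)+\dv\Big(\big(\tfrac12\rho|u|^2+w(h(w)-h(k))\big)u\Big)+a\rho|u|^2=0 .
\]
Set $E_0=\int\phi(\frac12\rho|u|^2+\Pi)$. The flux contributes at most $Cr^{-1}|u|_0E_0^{1/2}$, and therefore
\begin{equation}\label{E0}
\frac d{dt}E_0+c|u|_0^2\leq Cr^{-2}E_0 .
\end{equation}

\emph{Material derivatives.} For $1\leq j\leq s$, let $E_j=\frac12\int\phi(\sigma|h^{(j)}|^2+\beta|u^{(j)}|^2)$. In the energy identity for \eqref{symj}, the first-order terms combine into $\dv(h^{(j)}u^{(j)})$. By \eqref{FG} and $|D_t\sigma|\leq C\X$,
\begin{equation}\label{Ej}
\frac d{dt}E_j+c|u^{(j)}|_0^2\leq C(r^{-1}+\X)|\D|_0^2 .
\end{equation}

\emph{Cross terms.} For $1\leq j\leq s$, let $I_j=\int\phi\beta u^{(j)}\cdot u^{(j-1)}$. By \eqref{symj},
\begin{align*}
D_t\big(\beta u^{(j)}\cdot u^{(j-1)}\big)&=\beta|u^{(j)}|^2+\big(G_j-\beta au^{(j)}-\nabla h^{(j)}\big)\cdot u^{(j-1)},\\
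-\int\phi\nabla h^{(j)}\cdot u^{(j-1)}&=\int\phi h^{(j)}\big(F_{j-1}-\sigma h^{(j)}\big)+\int h^{(j)}u^{(j-1)}\cdot\nabla\phi .
\end{align*}
Consequently,
\begin{equation}\label{Ij}
\frac d{dt}I_j+c|h^{(j)}|_0^2\leq C\big(|u^{(j)}|_0^2+|u^{(j-1)}|_0^2\big)+C\eta|\D|_0^2 .
\end{equation}

\emph{Vorticity.} Taking the curl of $D_t(\beta u)+a\beta u+\nabla h=0$ gives
\[
(D_t+a)\omega_{il}=\beta(u_i\partial_la-u_l\partial_ia)+\partial_lu\cdot\nabla(\beta u_i)-\partial_iu\cdot\nabla(\beta u_l).
\]
Apply $\partial^\gamma$ with $|\gamma|\leq s-1$. The terms that contain derivatives of $a$ are bounded in $|\cdot|_0$ by $C|u|_{s-1}$. By \eqref{prod}, the quadratic terms and the commutator with $u\cdot\nabla$ are bounded by $C\eta|\D|_0$. With \eqref{interp}, we get for any $\zeta>0$
\begin{equation}\label{vort}
\frac d{dt}|\omega|_{s-1}^2+c|\omega|_{s-1}^2\leq C_\zeta|u|_0^2+C(\zeta+\eta)|\D|_0^2 .
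\end{equation}

\emph{The Lyapunov functional.} Define
\[
\mathcal L:=K\sum_{j=0}^sE_j+\sum_{j=1}^sI_j+|\omega|_{s-1}^2 .
\]
If $K$ is large in terms of $\zeta$, then $\mathcal L\sim\N_r^2$ by Lemma \ref{L2}, and \eqref{E0}--\eqref{vort} yield
\[
\frac d{dt}\mathcal L+c\mathcal Z^2\leq C\big(\zeta+K\eta+Kr^{-1}\big)|\D|_0^2+CKr^{-2}E_0,
\]
with $c$ and $C$ independent of $\zeta$ and $K$. Note that $Kr^{-1}\leq\zeta+\zeta^{-1}K^2r^{-2}$. We choose $\zeta$, then $K$, then $\eta$, and use Lemma \ref{L2} again. This gives
\[
\frac d{dt}\mathcal L+c|\D|_0^2\leq Cr^{-2}\mathcal L ,
\]
and Gr\"onwall's lemma proves \eqref{cac}.

By \eqref{cac}, there is $t'\in[t_0,t_0+\ell]$ with $E_1(t')\leq C|\D(t')|_0^2\leq C\ell^{-1}\N_r(t_0,y;k)^2$. Since $u^{(1)}=-v$, integrating \eqref{Ej} with $j=1$ over $[t',t_1]$ proves \eqref{damp}.
\end{proof}

\subsection{Low-frequency analysis}\label{s32}

The coefficient $A$ in \eqref{par} is bounded above and below by positive constants, and this is the only property of $A$ that we use. Let $\alpha_0\in(0,1)$ be the corresponding exponent in Lemma \ref{Lpar}, and set $\alpha=\alpha_0/2$.

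\begin{proposition}\label{P}
Assume \eqref{H} with $\eta$ small. Let $1\leq r\leq R\leq\sqrt t$, $y\in\R^d$ and $k\in I$, and put $\N=\N_R(t-R^2,y;k)$. Then
\begin{gather}
R^\alpha\|\D(t)\|_{L^2(B_1(y))}+|w(t,y)-k|\leq C\N,\label{P1}\\
\av{w-w(t,y)}_{r,t,y}\leq C(r/R)^\alpha\N.\label{P2}
\end{gather}
\end{proposition}

\begin{proof}
Fix $(t,y)$. For $0<r\leq R$, define
\[
\Os_r:=\av{w-k_r}_r+\av{\D}_r,
\]
where $k_r$ minimizes $\av{w-k'}_r$ over $k'\in\R$. The number $k_r$ is a weighted mean of $w$, so $k_r\in I$. By \eqref{cac},
\begin{equation}\label{top}
\Os_R\leq\av{w-k}_R+\av\D_R\leq C\N .
\end{equation}

\emph{Step 1: improvement over one scale.} Let $1\leq r\leq R$. There is $t_0\in[t-r^2,t-r^2/2]$ with $\N_r(t_0,y;k_r)\leq C\Os_r$. Lemma \ref{L3} then gives
\begin{gather}
\sup_{[t-r^2/2,\,t]}\N_r(\cdot,y;k_r)^2+\int_{t-r^2/2}^t\|\D\|_{r,y}^2d\tau\leq C\Os_r^2,\label{o1}\\
\int_{t-r^2/4}^t\|v\|_{r,y}^2d\tau\leq C(r^{-1}+\eta)\Os_r^2.\label{o2}
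\end{gather}
Let $z$ solve $\partial_\tau z=\dv(A\nabla z)$ on $[t-r^2/4,t]$, with $z=w$ at the initial time. By \eqref{par}, \eqref{o2} and \eqref{pe},
\[
\sup_{[t-r^2/4,\,t]}\|w-z\|_{r,y}\leq C(r^{-1}+\eta)^{1/2}\Os_r .
\]
Let $0<\theta\leq\frac14$. Applying \eqref{ph} to $z-k_r$ and using \eqref{o1}, we obtain
\[
\av{z-z(t,y)}_{\theta r}\leq C\theta^{\alpha_0}\Os_r .
\]
Since $\phi_{\theta r,y}\leq\theta^{-d}\phi_{r,y}$, the bound \eqref{o1} also gives $\av\D_{\theta r}\leq C\theta^{-\frac d2-1}r^{-1}\Os_r$. Altogether,
\[
\Os_{\theta r}\leq C\Big(\theta^{2\alpha}+\theta^{-\frac d2-1}(r^{-1}+\eta)^{1/2}\Big)\Os_r .
\]
Fix $\theta$ so that $C\theta^{2\alpha}\leq\frac12\theta^\alpha$. Then fix the threshold $r_0\geq1$ large, and $\eta$ small, so that $\Os_{\theta r}\leq\theta^\alpha\Os_r$ whenever $r_0\leq r\leq R$.

\emph{Step 2: iteration.} We iterate this inequality down to $r_0$. Between two consecutive scales, and between $1$ and $r_0$, we use \eqref{w1}. With \eqref{top}, this gives
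\begin{equation}\label{o3}
\Os_r\leq C(r/R)^\alpha\N,\qquad 1\leq r\leq R .
\end{equation}
By \eqref{o1} with $r=1$ and the Sobolev embedding,
\[
\|\D(t)\|_{L^2(B_1(y))}+|w(t,y)-k_1|\leq C\Os_1\leq CR^{-\alpha}\N .
\]
If $r/2\leq r'\leq r$, then $|k_{r'}-k_r|\leq C\av{w-k_r}_{r'}\leq C\Os_r$. Summing over dyadic scales, we get $|k_r-k_1|\leq C(r/R)^\alpha\N$. Together with \eqref{o3}, this proves \eqref{P2}. Finally,
\[
|w(t,y)-k|\leq C\av{w-w(t,y)}_R+C\av{w-k}_R\leq C\N,
\]
which completes the proof of \eqref{P1}.
\end{proof}

\subsection{Quantitative error estimates}

For the rest of this section, $S\equiv0$ and $w=\rho$. Energy solutions are defined in Subsection \ref{s61}.

\begin{lemma}\label{L4}
Let $R>0$. Let $\rho_1$ and $\rho_2$ be energy solutions on $[0,R^2]$, with values in $I$ and the same initial datum, of
\[
\partial_t\rho_1=\dv\big(a^{-1}\nabla P(\rho_1)+f\big),\qquad \partial_t\rho_2=\dv\big(a^{-1}\nabla P(\rho_2)\big).
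\]
Then, for every $y\in\R^d$,
\[
\av{\rho_1-\rho_2}_{R,R^2,y}\leq\frac CR\int_0^{R^2}\|f\|_{R,y}\,dt .
\]
\end{lemma}

\begin{proof}
Set $e=\rho_1-\rho_2$, $\pi=P(\rho_1)-P(\rho_2)$ and $J(t)=\int_0^t(a^{-1}\nabla\pi+f)d\tau$. Then $\dv J=e$. With $\phi=\phi_{R,y}$,
\[
\frac12\frac d{dt}\int\phi a|J|^2+\int\phi e\pi=-\int\pi J\cdot\nabla\phi+\int\phi aJ\cdot f .
\]
Since $e\pi\geq ce^2$ and $|\pi|\leq C|e|$, it follows that
\[
\frac d{dt}\int\phi a|J|^2+c\|e\|_{R,y}^2\leq CR^{-2}\|J\|_{R,y}^2+C\|J\|_{R,y}\|f\|_{R,y}.
\]
As $J(0)=0$, Gr\"onwall's lemma gives $\|J\|_{R,y}\leq C\int_0^{R^2}\|f\|_{R,y}dt$ on $[0,R^2]$. Integrating the last inequality in time then gives the claim.
\end{proof}

\begin{lemma}\label{L5}
Assume \eqref{data1} with $\delta\leq1$, and \eqref{H} with $\eta$ small. Then \eqref{res1} holds on $[0,T]$.
\end{lemma}

\begin{proof}
Since $\|\nabla\rho_0\|_{L^\infty}\leq C\delta$, we have
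\[
\N_R(0,y;\rho_0(y))\leq C\min\{1,\delta R\},\qquad R\geq1 .
\]
For $t\geq1$ we apply \eqref{P1} with $R=\sqrt t$. For $t\leq1$ we apply \eqref{cac} with $r=1$ and the Sobolev embedding. This gives
\begin{equation}\label{b1}
\X(t)\leq C(\delta^{-1}+\sqrt t)^{-\alpha},\qquad |\rho(t,y)-\rho_0(y)|\leq C\delta(1+\sqrt t).
\end{equation}
The function $\rho^*$ solves a linear equation with coefficient $P'(\rho^*)/a$, so Lemma \ref{Lpar} applies to it. In particular, \eqref{ph} gives $|\rho^*(t,y)-\rho_0(y)|\leq C\delta\sqrt t$. Hence $e=\rho-\rho^*$ satisfies
\begin{equation}\label{b2}
\|e(t)\|_{L^\infty}\leq C\delta(1+\sqrt t).
\end{equation}

Now let $t=R^2$ with $R\geq2$. By \eqref{H}, $\N_R\leq C$ at all times. Since $|v|\leq C\D$, the bound \eqref{cac} gives
\[
\int_0^{2R}\|v\|_{R,y}d\tau\leq CR^{1/2}.
\]
On $[R,R^2]$ we have $\X\leq CR^{-\alpha/2}$ by \eqref{b1}. Thus \eqref{damp} with $t_0=\ell=R$ gives
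\[
\int_{2R}^{R^2}\|v\|_{R,y}d\tau\leq R\Big(\int_{2R}^{R^2}\|v\|_{R,y}^2d\tau\Big)^{1/2}\leq CR^{1-\alpha/4}.
\]
By \eqref{par} and Lemma \ref{L4} with $f=-\rho v/a$, we conclude that $\av e_{R}\leq CR^{-\alpha/4}$ at the point $(t,y)$.

For $1\leq r\leq R/4$, we use \eqref{w1}, together with \eqref{P2} for $\rho$ and \eqref{ph} for $\rho^*$:
\[
|e(t,y)|\leq C\av e_r+C\av{e-e(t,y)}_r\leq C(R/r)^{\frac d2+1}R^{-\alpha/4}+C(r/R)^\alpha .
\]
Take $r=R^{1-\nu}$ with $\nu=\alpha/(4d+8)$, which is admissible when $R^\nu\geq4$. Then $|e(t,y)|\leq CR^{-\mu}$ with $\mu=\alpha\nu$. Since $e$ is bounded, it follows that
\begin{equation}\label{b3}
\|e(t)\|_{L^\infty}\leq C(1+\sqrt t)^{-\mu}\qquad\text{on }[0,T].
\end{equation}
We use \eqref{b2} for $t\leq\delta^{-1}$ and \eqref{b3} for $t\geq\delta^{-1}$. With \eqref{b1}, this proves \eqref{res1} for $\kappa=\mu/4$.
\end{proof}

\subsection{Global existence and uniqueness}\label{s34}

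\noindent\textbf{Proof of Theorem \ref{T1}.}
Fix $\eta$ as above. Lemma \ref{Lloc} gives local existence and uniqueness. Let $T^*$ be the supremum of the times $T$ such that the solution exists and satisfies \eqref{H} on $[0,T]$. If $\delta_0$ is small, then $T^*\geq\tau$ by \eqref{loc}, where $\tau$ is the time in Lemma \ref{Lloc}.

Recall that $M^{-1}\leq\rho^*\leq M$. By Lemma \ref{L5}, on $[0,T^*)$,
\[
\X\leq C\delta^{2\kappa},\qquad M^{-1}-C\delta^{2\kappa}\leq\rho\leq M+C\delta^{2\kappa}.
\]
Suppose that $T^*<\infty$, and apply Lemma \ref{Lloc} at time $T^*-\tau/2$. The solution extends to $T^*+\tau/2$. By \eqref{loc} it still satisfies \eqref{H} there, provided that $\delta_0$ is small in terms of $d,s,P,M$. This contradicts the definition of $T^*$. Hence $T^*=\infty$, and Lemma \ref{L5} gives \eqref{res1}.\qed

\section{Time-decay rates and stability for adiabatic flows}\label{s4}

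Let $d\geq2$ and $q=d/2\geq1$. We assume \eqref{data2} and \eqref{H}, and write
\[
n_r(t,y):=\N_r(t,y;\bar w),\qquad Y(r):=\|n_r(r^2,\cdot)\|_{L^q(\R^d)},\qquad 1\leq r\leq\sqrt T .
\]
By \eqref{cac}, \eqref{w2} and \eqref{w3},
\begin{equation}\label{Y0}
Y(r)\leq Cr^{d/2}\delta .
\end{equation}

\subsection{The evolution of the $L^{d/2}$ norm}

We show that $Y$ in fact grows at most like a small power of $r$.

\begin{lemma}\label{L6}
There are $\Lambda\geq2$ and $r_1\geq1$, depending only on $d,s,P,M$, such that for $\eta$ small,
\[
Y(\Lambda r)\leq\Lambda^{\alpha/2}Y(r)\qquad\text{whenever }r\geq r_1\text{ and }\Lambda r\leq\sqrt T .
\]
\end{lemma}

\begin{proof}
Let $\Lambda\geq2$ and $R=\Lambda r$. In this proof the constants do not depend on $\Lambda$. By \eqref{P1} at scale $r$, we have $|w(2r^2,y)-\bar w|\leq Cn_r(r^2,y)$, so that
\[
\|w(2r^2)-\bar w\|_{L^q}\leq CY(r).
\]
Let $z$ solve $\partial_tz=\dv(A\nabla z)$ on $[2r^2,R^2]$ with $z(2r^2)=w(2r^2)-\bar w$. The length of this interval lies between $R^2/2$ and $R^2$. By \eqref{pg} and Young's inequality,
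\begin{equation}\label{y1}
\big\|\,\|z(R^2)\|_{R,y}\big\|_{L^q_y}\leq C_1Y(r).
\end{equation}
Next we use \eqref{pe}, and \eqref{damp} at scale $R$ with $t_0=\ell=r^2$:
\begin{equation}\label{y2}
\|(w-\bar w-z)(R^2)\|_{R,y}\leq C(r^{-1}+\eta)^{1/2}n_R(r^2,y).
\end{equation}
Finally, \eqref{P1} at scale $r$ gives
\[
\|\D(R^2)\|_{L^2(B_1(x))}\leq Cr^{-\alpha}n_r(R^2-r^2,x).
\]
We square this inequality and integrate it against $\phi_{R,y}(x)dx$. Since $r\leq R/2$, we have $\phi_{r,0}*\phi_{R,y}\leq C\phi_{R,y}$. Using \eqref{cac}, we obtain
\begin{equation}\label{y3}
\|\D(R^2)\|_{R,y}\leq Cr^{-\alpha}n_R(R^2-r^2,y)\leq Cr^{-\alpha}n_R(r^2,y).
\end{equation}
By \eqref{w2}, $\|n_R(r^2,\cdot)\|_{L^q}\leq C\Lambda^{d/2}Y(r)$. As $\alpha<\frac12$, the estimates \eqref{y1}--\eqref{y3} give
\[
Y(\Lambda r)\leq\big(C_1+C\Lambda^{d/2}(r^{-\alpha}+\eta^{1/2})\big)Y(r).
\]
It remains to choose $\Lambda$ with $\Lambda^{\alpha/2}\geq2C_1$, and then $r_1$ large and $\eta$ small.
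\end{proof}

\subsection{Decay estimates and global existence}

\noindent\textbf{Proof of Theorem \ref{T2}.}
We first prove \eqref{res2} on $[0,T]$ under the assumption \eqref{H}. Let $r=\Lambda^jr_1\leq\sqrt T$ with $j\geq0$ an integer. By \eqref{Y0} at $r_1$ and Lemma \ref{L6}, $Y(r)\leq C\delta r^{\alpha/2}$. Moreover $n_r(t,y)\leq e^{1/2}n_r(t,x)$ when $|x-y|\leq r$. Therefore
\[
\sup_yn_r(r^2,y)\leq Cr^{-d/q}Y(r)\leq C\delta r^{-2+\alpha/2}.
\]
Given $t\geq2r_1^2$, choose $j$ so that $2r^2\leq t<2\Lambda^2r^2$, and let $R=\sqrt{t-r^2}\in[r,2\Lambda r]$. By \eqref{P1}, and \eqref{w2} with $q=\infty$,
\[
t^{\alpha/2}\X(t)+\|w(t)-\bar w\|_{L^\infty}\leq C\sup_yn_R(r^2,y)\leq C\delta t^{-1+\alpha/4}.
\]
For $t\leq2r_1^2$, the estimate \eqref{cac} at scale $2r_1$ gives $\X(t)+\|w(t)-\bar w\|_{L^\infty}\leq C\delta$. This proves \eqref{res2} with $\kappa=\alpha/4$.

Now let $T^*$ be the supremum of the times $T$ such that the solution exists on $[0,T]$ and satisfies
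\[
w\in I,\qquad \X\leq\eta,\qquad \int_0^T\X\,dt\leq1 .
\]
By \eqref{ent}, these conditions imply \eqref{H}. Hence \eqref{res2} holds on $[0,T^*)$, and there
\[
\|w(t)-\bar w\|_{L^\infty}+\X(t)+\int_0^t\X\,d\tau\leq C\delta .
\]
For $\delta_0$ small, the continuation argument of Subsection \ref{s34} gives $T^*=\infty$. Uniqueness is contained in Lemma \ref{Lloc}. Lastly,
\[
\|\partial_tS\|_{H^{s-1}_{\ul}}=\|u\cdot\nabla S\|_{H^{s-1}_{\ul}}\leq C\delta(1+t)^{-1-\kappa}.
\]
Thus $S(t)$ converges at the stated rate, and its limit belongs to $H^s_{\ul}$ by \eqref{H}.\qed

\section{Relaxation limit and diffusion waves}\label{s5}

\noindent\textbf{Proof of Theorem \ref{T3}.}
Set
\[
\rho(t,x)=\rho^\eps(\eps^2t,\eps x),\qquad u(t,x)=\eps u^\eps(\eps^2t,\eps x),\qquad a(x)=a^\eps(\eps x).
\]
This transforms \eqref{DEe} into \eqref{DE} with $S\equiv0$. It also transforms \eqref{PM} with coefficient $a^\eps$ into \eqref{PM} with coefficient $a$. The new data satisfy \eqref{data1} with $\delta=C\eps$. For $\eps$ small, Theorem \ref{T1} gives a unique global solution, and
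\[
\|\rho^\eps(t)-\rho^*(t)\|_{L^\infty}\leq C(\eps^{-2}+\eps^{-2}t)^{-\kappa}.
\]
This is the claimed estimate.\qed

\medbreak\noindent\textbf{Proof of Theorem \ref{T4}.}
By \eqref{res1}, it suffices to prove the first assertion with $\rho^*$ in place of $\rho$. The function $\rho^*(\lambda_n^2t,x_n+\lambda_nx)$ solves \eqref{PM} with datum $\rho_0(x_n+\lambda_n\cdot)$. The assertion therefore follows from Lemma \ref{Lpm}.

For (1), consider the datum equal to $\rho_\pm$ on $\{\pm x\cdot e_1>0\}$. By uniqueness and the invariances of \eqref{PM}, the corresponding solution has the form $W(x\cdot e_1/\sqrt t)$. The profile $W$ is continuous, and Lemma \ref{Lpm} applied to translates gives $W(\pm\infty)=\rho_\pm$.

Take any sequences $t_n\to\infty$ and $x_n\in\R^d$. After extraction, $x_n\cdot e_1/\sqrt{t_n}\to\xi\in[-\infty,\infty]$. Then $\rho_0(x_n+\sqrt{t_n}\,\cdot)$ converges almost everywhere to the step with jump on $\{x\cdot e_1=-\xi\}$, which is a constant if $\xi$ is infinite. The first assertion, evaluated at $(1,0)$, gives $\rho(t_n,x_n)\to W(\xi)$. This proves (1).

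For (2), the averages of $\rho_0$ over large cubes converge to its mean value, uniformly in the position of the cube. Hence $\rho_0(x_n+\lambda_n\cdot)$ converges weakly-$*$ to this constant for all sequences $x_n$ and $\lambda_n\to\infty$, and we conclude in the same way.\qed

\section{Appendix}\label{s6}

\subsection{Functional spaces}\label{s61}

We write $f\sim g$ if $cg\leq f\leq Cg$. With $Q_n=n+(0,1)^d$ for $n\in\mathbb Z^d$, we set
\[
\|f\|_{H^m_{\ul}}:=\sup_n\|f\|_{H^m(Q_n)},\qquad \|f\|_{\ell^qH^m}:=\Big(\sum_n\|f\|_{H^m(Q_n)}^q\Big)^{1/q}.
\]
For $0<r\leq R$ and $1\leq q\leq\infty$, the weighted norms of Section \ref{s3} satisfy
\begin{align}
\av f_{r,t,y}&\leq(R/r)^{\frac d2+1}\av f_{R,t,y},\label{w1}\\
\big\|\,\|f\|_{R,y}\big\|_{L^q_y}&\leq C(R/r)^{d/2}\big\|\,\|f\|_{r,y}\big\|_{L^q_y},\label{w2}\\
\big\|\,\|f\|_{1,y}\big\|_{L^q_y}&\leq C\|f\|_{\ell^qH^0}.\label{w3}
\end{align}
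The first inequality follows from $\phi_{r,y}\leq(R/r)^d\phi_{R,y}$. For the second, split $\R^d$ into cubes of side $r$ and use $\ell^1\subset\ell^2$ to get
\[
\|f\|_{R,y}\leq C(r/R)^{d/2}r^{-d}\int e^{-|x-y|/(2R)}\|f\|_{r,x}dx,
\]
then apply Young's inequality. The third follows in the same way from $\|f\|_{1,y}\leq C\sum_ne^{-|n-y|/2}\|f\|_{L^2(Q_n)}$.

An \emph{energy solution} on $[t_0,t_1]$ of one of the parabolic equations in this paper is a bounded function $z$ that satisfies the equation and the initial condition in the sense of distributions, and such that $\int_{t_0}^{t_1}\|\nabla z\|_{r,0}^2dt<\infty$ for every $r>0$. A flux $f$ is always assumed to have the same integrability as $\nabla z$. Such solutions are continuous in time with values in $L^2_{\rm loc}$.

\subsection{Technical lemmas}

Since $s-1>\frac d2$, the Gagliardo--Nirenberg--Moser inequalities (see \cite[Chapter 2]{Ma}) give, on a unit cube $Q$,
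\begin{equation}\label{prod}
\Big\|\prod_i\partial^{\gamma_i}f_i\Big\|_{L^2(Q)}\leq C\prod_i\|f_i\|_{H^s(Q)}\qquad\text{if }\sum_i|\gamma_i|\leq s+1\text{ and }\max_i|\gamma_i|\leq s .
\end{equation}
Indeed, undifferentiated factors are bounded. If at least two factors are differentiated, one applies those inequalities to their gradients, on which at most $s-1$ derivatives remain. When $|\gamma_i|\geq1$, the norm $\|f_i\|_{H^s(Q)}$ may be replaced by $\|\nabla f_i\|_{H^{s-1}(Q)}$.

\begin{lemma}[Local theory]\label{Lloc}
Solutions of \eqref{DE} are determined by their initial data. There are $\tau,C_0>0$, depending only on $d,s,P,M$, such that data at time $t_0$ satisfying \eqref{H} with $\eta=1$ generate a solution on $[t_0,t_0+\tau]$, on which
\begin{equation}\label{loc}
\X(t)+\|w(t)-w(t_0)\|_{L^\infty}\leq C_0\X(t_0).
\end{equation}
Moreover, there is $C_*=C_*(d,s)\geq1$ such that every solution satisfies
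\begin{equation}\label{ent}
\|S(t)\|_{H^s_{\ul}}\leq C_*\|S_0\|_{H^s_{\ul}}\exp\Big(C_*\int_0^t\X\,dt'\Big).
\end{equation}
\end{lemma}

\begin{proof}
System \eqref{sym} is symmetric hyperbolic. By Kato's theory \cite{Ka} (see also \cite[Theorem 2.1]{Ma}), data in $H^s_{\ul}$ with values in a compact subset of the state space generate a unique local solution. Its existence time and its norm in $L^\infty_tH^s_{\ul}$ are controlled by that set and by the norm of the data.

For a constant $\bar h$, the pair $(h-\bar h,u)$ solves a homogeneous linear symmetric system with coefficients bounded in $H^s_{\ul}$. By \eqref{prod}, the usual $H^s$ energy estimate holds for this system with the weight $\phi_{1,y}$. If $\bar h=h(t_0,y)$, the weighted norm at time $t_0$ is at most $C\X(t_0)$. Taking the supremum over $y$ gives \eqref{loc}. The same weighted estimate for $D_tS=0$ gives \eqref{ent}.
\end{proof}

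We use two classical theorems on the equation $\partial_tz=\dv(A\nabla z)$, where $A(t,x)$ is measurable and $\lambda\leq A\leq\lambda^{-1}$. Their constants depend only on $d$ and $\lambda$.
\begin{itemize}
\item \emph{De Giorgi--Nash theorem} (\cite{Na}, \cite[Chapter III]{LSU}). There is $\alpha_0\in(0,1)$ such that the parabolic $C^{\alpha_0}$ norm of a weak solution on $(-\frac14,0]\times B_{1/2}$ is at most $C$ times its $L^2$ norm on $(-1,0)\times B_1$.
\item \emph{Aronson's theorem} \cite{Ar}. The Cauchy problem with bounded data is solved by a fundamental solution $\Gamma$ that satisfies
\[
0\leq\Gamma(t,x';t_0,x)\leq C(t-t_0)^{-d/2}\exp\Big(-\frac{c|x-x'|^2}{t-t_0}\Big).
\]
\end{itemize}
We need them in the following weighted form.

\begin{lemma}\label{Lpar}
Let $z$ be an energy solution of $\partial_tz=\dv(A\nabla z+f)$ on $[t_0,t]$, with $t-t_0\leq R^2$. Then
\begin{equation}\label{pe}
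\sup_{[t_0,t]}\|z\|_{R,y}^2+\int_{t_0}^t\|\nabla z\|_{R,y}^2d\tau\leq C\|z(t_0)\|_{R,y}^2+C\int_{t_0}^t\|f\|_{R,y}^2d\tau .
\end{equation}
If in addition $f=0$ and $t-t_0\geq R^2/4$, then for $0<r\leq R/4$,
\begin{gather}
|z(t,y)|+(R/r)^{\alpha_0}\av{z-z(t,y)}_{r,t,y}\leq C\|z(t_0)\|_{R,y},\label{ph}\\
\|z(t)\|_{R,y}\leq CR^{-d}\int e^{-|x-y|/(2R)}|z(t_0,x)|dx.\label{pg}
\end{gather}
\end{lemma}

\begin{proof}
Testing the equation with $\phi_{R,y}z$ and applying Gr\"onwall's lemma gives \eqref{pe}.

Let $f=0$ and $N=\|z(t_0)\|_{R,y}$. By \eqref{pe}, the quadratic mean of $z$ on $(t-R^2/4,t)\times B_{R/2}(x)$ is at most $Ce^{|x-y|/(2R)}N$. We apply the De Giorgi--Nash theorem on these cylinders. It gives $|z(t,y)|\leq CN$ and, for $t-r^2\leq\tau\leq t$,
\[
|z(\tau,x)-z(t,y)|\leq C\Big(\frac{r+|x-y|}R\Big)^{\alpha_0}e^{|x-y|/(2R)}N .
\]
Here we used the H\"older bound if $|x-y|<R/4$, and the supremum bound otherwise. Squaring and integrating against $\phi_{r,y}$ proves \eqref{ph}.

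Finally, Aronson's theorem gives $\|\Gamma(t,\cdot\,;t_0,x)\|_{R,y}\leq CR^{-d}e^{-|x-y|/(2R)}$. Minkowski's inequality then yields \eqref{pg}.
\end{proof}

\begin{lemma}\label{Lpm}
For every measurable datum with values in $[M^{-1},M]$, Equation \eqref{PM} has a unique global energy solution with values in the same interval. If such data converge weakly-$*$, the solutions converge locally uniformly in $(0,\infty)\times\R^d$.
\end{lemma}

\begin{proof}
Uniqueness is Lemma \ref{L4} with $f=0$.

Consider a sequence of solutions with values in $[M^{-1},M]$ whose data converge weakly-$*$. By the De Giorgi--Nash theorem, it is equicontinuous on compact subsets of $\{t>0\}$. By \eqref{pe}, the gradients are bounded in the weighted $L^2$ spaces, up to $t=0$. Every limit point is therefore an energy solution with the limiting datum, and uniqueness gives the convergence of the whole sequence.

The same argument applies if the coefficients $a$ also converge locally uniformly, with uniform upper and lower bounds. Existence thus follows by approximation from the case of smooth periodic data and coefficients. In that case global solvability and the maximum principle are classical \cite[Chapter V]{LSU}.
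\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AS} S. Armstrong and C. Smart, Quantitative stochastic homogenization of convex integral functionals, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 49 (2016).
\bibitem{Ar} D. G. Aronson, Non-negative solutions of linear parabolic equations, \emph{Ann. Scuola Norm. Sup. Pisa} 22 (1968).
\bibitem{AL} M. Avellaneda and F.-H. Lin, Compactness methods in the theory of homogenization, \emph{Comm. Pure Appl. Math.} 40 (1987).
\bibitem{Ba} J. B\"arlin, Nonlocalized damping estimates for hyperbolic systems of balance laws in one space dimension, arXiv:2604.27877.
\bibitem{BZ} K. Beauchard and E. Zuazua, Large time asymptotics for partially dissipative hyperbolic systems, \emph{Arch. Ration. Mech. Anal.} 199 (2011).
\bibitem{Br} P. Brenner, The Cauchy problem for symmetric hyperbolic systems in $L_p$, \emph{Math. Scand.} 19 (1966).
\bibitem{CHT} G.-Q. Chen, F. Huang, H. Tang, S. Zhang and W. Zou, Well-posedness and asymptotic decay of solutions to the three-dimensional Euler equations with damping, arXiv:2502.12457.
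\bibitem{CJ} Y.-P. Choi and J. Jung, Global large smooth solutions and overdamped limits for the damped isothermal Euler--Poisson system, arXiv:2606.04693.
\bibitem{CG} J.-F. Coulombel and T. Goudon, The strong relaxation limit of the multidimensional isothermal Euler equations, \emph{Trans. Amer. Math. Soc.} 359 (2007).
\bibitem{CD} T. Crin-Barat and R. Danchin, Global existence for partially dissipative hyperbolic systems in the $L^p$ framework, and relaxation limit, \emph{Math. Ann.} 386 (2023).
\bibitem{CHS} T. Crin-Barat, Q. He and L.-Y. Shou, The hyperbolic-parabolic chemotaxis system for vasculogenesis: global dynamics and relaxation limit toward a Keller--Segel model, \emph{SIAM J. Math. Anal.} 55 (2023).
\bibitem{DY} S. Deng and X. Yang, Stabilities of background perturbations for compressible adiabatic flows through porous media in 3-D, arXiv:2610.20031.
\bibitem{Ha} B. Haspot, Existence of global strong solutions in critical spaces for barotropic viscous fluids, \emph{Arch. Ration. Mech. Anal.} 202 (2011).
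\bibitem{Ho} D. Hoff, Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data, \emph{J. Differential Equations} 120 (1995).
\bibitem{HL} L. Hsiao and T.-P. Liu, Convergence to nonlinear diffusion waves for solutions of a system of hyperbolic conservation laws with damping, \emph{Comm. Math. Phys.} 143 (1992).
\bibitem{HS} L. Hsiao and D. Serre, Global existence of solutions for the system of compressible adiabatic flow through porous media, \emph{SIAM J. Math. Anal.} 27 (1996).
\bibitem{Ka} T. Kato, The Cauchy problem for quasi-linear symmetric hyperbolic systems, \emph{Arch. Ration. Mech. Anal.} 58 (1975).
\bibitem{LSU} O. A. Lady\v zenskaja, V. A. Solonnikov and N. N. Ural'ceva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.
\bibitem{LWY} J. Liao, W. Wang and T. Yang, $L^p$ convergence rates of planar waves for multi-dimensional Euler equations with damping, \emph{J. Differential Equations} 247 (2009).
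\bibitem{Ma} A. Majda, \emph{Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables}, Springer, 1984.
\bibitem{MS} G. M\'etivier and S. Schochet, The incompressible limit of the non-isentropic Euler equations, \emph{Arch. Ration. Mech. Anal.} 158 (2001).
\bibitem{Na} J. Nash, Continuity of solutions of parabolic and elliptic equations, \emph{Amer. J. Math.} 80 (1958).
\bibitem{Ni} T. Nishida, \emph{Nonlinear Hyperbolic Equations and Related Topics in Fluid Dynamics}, Publ. Math. d'Orsay, 1978.
\bibitem{Pe} Y.-J. Peng, Global large smooth solutions for isothermal Euler equations with damping and small parameter, \emph{J. Funct. Anal.} 287 (2024).
\bibitem{PSX} Y.-J. Peng, L.-Y. Shou and J. Xu, Global relaxation limit for the one-fluid Euler--Poisson system with large smooth data, arXiv:2606.18015.
\bibitem{QW} P. Qu and Y. Wang, Global classical solutions to partially dissipative hyperbolic systems violating the Kawashima condition, \emph{J. Math. Pures Appl.} 109 (2018).
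\bibitem{RTY} P. Radu, G. Todorova and B. Yordanov, The generalized diffusion phenomenon and applications, \emph{SIAM J. Math. Anal.} 48 (2016).
\bibitem{STW} T. Sideris, B. Thomases and D. Wang, Long time behavior of solutions to the 3D compressible Euler equations with damping, \emph{Comm. Partial Differential Equations} 28 (2003).
\bibitem{Va} J. L. V\'azquez, \emph{The Porous Medium Equation: Mathematical Theory}, Oxford Univ. Press, 2007.
\bibitem{WY1} W. Wang and T. Yang, The pointwise estimates of solutions for Euler equations with damping in multi-dimensions, \emph{J. Differential Equations} 173 (2001).
\bibitem{WY2} W. Wang and T. Yang, Existence and stability of planar diffusion waves for 2-D Euler equations with damping, \emph{J. Differential Equations} 242 (2007).
\bibitem{WTH} G. Wu, Z. Tan and J. Huang, Global existence and large time behavior for the system of compressible adiabatic flow through porous media in $\R^3$, \emph{J. Differential Equations} 255 (2013).
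\bibitem{Zh} H. Zhao, Convergence to strong nonlinear diffusion waves for solutions of $p$-system with damping, \emph{J. Differential Equations} 174 (2001).
\bibitem{SD} \emph{Asymptotic behavior of solutions to the Cauchy problem for the 3-D Euler equations with space-dependent damping}, preprint, arXiv:2612.13052.
\end{thebibliography}

\end{document}
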